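\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amscd}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\bh}{\operatorname{bh}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}
\title{On the invariance of higher genus Welschinger numbers\\ of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shustin proved that a signed count of real curves of genus $g\ge1$ on a real del Pezzo surface does not change when the point constraints or the surface vary, provided that the constraints are distributed with suitable parities over $g+1$ components of the real part. We give a short self-contained proof of this theorem in full generality. Only two local situations arise. In the first, the evaluation map is a local diffeomorphism and the Welschinger sign is constant. In the second, this sign is the sign of the Jacobian. Neither versal deformations of curve singularities nor the Abramovich--Bertram--Vakil formula are needed.
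\end{abstract}

\section{Introduction}

Welschinger \cite{We} found that real rational curves through a generic real configuration of points, counted with suitable signs, give a number independent of the configuration. In positive genus this fails already in the plane \cite[Theorem 3.1]{IKS1}. Shustin \cite[Theorem 1]{Sh} showed that invariance is restored on del Pezzo surfaces when parity conditions force the curves to have an oval in each of $g+1$ components of the real part.

His proof, the only one we know, adapts the genus zero argument of Itenberg, Kharlamov and Shustin \cite{IKS2}. To move the points, it uses the theory of equigeneric deformations \cite{DH}, a local invariance theorem for arbitrary curve singularities \cite[Lemma 15]{IKS2}, and a transversality statement relating these to the linear system. To move the surface, it uses a real version \cite{IKS3} of the Abramovich--Bertram--Vakil formula \cite{AB,Va}.

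The purpose of this note is to prove the same theorem without these tools. We move the points and the surface together. In Section \ref{main} we show that the sign is constant near any immersion, even a reducible or multiple one, and that near a map with one simple critical point it is the sign of the Jacobian of the evaluation map. The singularity types of the image curves play no role in either statement. In Appendix \ref{app}, one dimension count shows that nothing else happens in codimension one. A $(-2)$-curve needs no formula of its own: the inequality $\ell-\ell^2\ge0$ shows that the limit maps containing it are immersions. Only standard facts on surfaces, stable maps and deformations are quoted.

Several ideas come from earlier work. Lemma \ref{parity} is Shustin's key observation \cite[Lemma 1]{Sh}, reproved here on the source curve. The link between cusps and critical points of the projection of the moduli space is due to Welschinger \cite{We}, and the interpretation of his invariant as a degree to Solomon \cite{So}. The closest relative of Lemmas \ref{signs} and \ref{jac} is the work of Kass, Levine, Solomon and Wickelgren \cite{KLSW}, who compare the ramification of the evaluation map with the double point locus, in genus zero and on surfaces of degree at least $2$; see also \cite{BW}. Lemma \ref{surfaces} is essentially \cite[Proposition 1]{IKS2}, and Lemma \ref{families} uses the standard method of \cite[Section 2]{CH}. The shape of limits containing a $(-2)$-curve is known from \cite{AB,Va}. We derive it from the relative adjunction formula, a familiar tool in symplectic topology \cite{Hu,CW}.

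\section{The signed count in positive genus and its invariance}\label{main}

Let $X$ be a real del Pezzo surface, and let $F_0,\dots,F_g$, $g\ge1$, be distinct components of $\R X$. Write $\underline F=(F_0,\dots,F_g)$ and $\widehat F=\bigcup F_i$. For a real divisor class $D$ and a component $G$ of $\R X$, let $\bh_G(D)\in H_1(G;\Z/2)$ be the class of the real locus in $G$ of a real divisor representing $D$. The class $D$ is {\it $\widehat F$-compatible} if $\bh_G(D)=0$ for all $G\not\subset\widehat F$. Fix a nef and big $\widehat F$-compatible class $D$ with
\begin{equation}\label{ineq}
p_a(D)\ge g,\qquad -DK_X\ge g+1-\sum_i\bh_{F_i}(D)^2,
\end{equation}
where the squares are read in $\{0,1\}$. Put $d=-DK_X>0$ and $n=d+g-1$. Fix nonnegative integers $\underline r=(r_0,\dots,r_g)$ and $m$ with
\begin{equation}\label{par}
r_0+\dots+r_g+2m=n,\qquad r_i\equiv\bh_{F_i}(D)^2+1\pmod 2 .
\end{equation}
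Fix also signs $\underline\varepsilon=(\varepsilon_0,\dots,\varepsilon_g)$ and a conjugation-invariant class $\varphi\in H_2(X\setminus\widehat F;\Z/2)$.

Let $\cP_{\underline r,m}(X,\underline F)$ be the space of configurations $\bw$ of $n$ distinct points, consisting of $r_i$ points in each $F_i$ and $m$ conjugate pairs. For generic $\bw$, there are finitely many real irreducible curves $C\in|D|$ of genus $g$ through $\bw$. The normalization $\nu:\hat C\to X$ of each is an immersion, and $\R\hat C$ consists of $g+1$ ovals, one over each $F_i$ (Lemmas \ref{parity}, \ref{moduli} and \ref{walls}). Thus $\R\hat C$ cuts $\hat C$ into two halves. Let $C_{1/2}\in H_2(X,\widehat F;\Z/2)$ be the image of one of them.

A {\it double pair} of $\nu$ is an unordered pair $\{p,q\}$ with $p\ne q$ and $\nu(p)=\nu(q)$. We always count it with multiplicity equal to the intersection number of the two branches. A real double pair is {\it solitary} if $q=\bar p$, and {\it non-solitary} if $p$ and $q$ are real. Let $s(\nu)$ be the number of solitary pairs over the $F_i$ with $\varepsilon_i=1$, plus the number of non-solitary pairs over the $F_i$ with $\varepsilon_i=-1$. Modulo $2$, this is the number of real nodes of the same kinds after an equivariant generic shift of the local branches, which is the number used in \cite{Sh}. Put
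$$
\mu(\nu)=(-1)^{s(\nu)+C_{1/2}\circ\varphi},\qquad
W_{g,\underline r}(X,D,\underline F,\underline\varepsilon,\varphi,\bw)=\sum_C\mu(\nu).
$$

As in \cite{IKS2}, two tuples $(X,D,\underline F,\varphi)$ are {\it deformation equivalent} if they are joined by a chain of smooth one-parameter families of smooth real surfaces, along which $D,\underline F,\varphi$ vary continuously. The intermediate surfaces need not be del Pezzo.

\begin{theorem}[Shustin]\label{thm}
Let $X,\underline F,D,\underline r,m,\underline\varepsilon,\varphi$ be as above.

(1) The number $W_{g,\underline r}(X,D,\underline F,\underline\varepsilon,\varphi,\bw)$ is the same for all generic $\bw\in\cP_{\underline r,m}(X,\underline F)$.

(2) This number is the same for deformation equivalent tuples $(X,D,\underline F,\varphi)$.
\end{theorem}

\begin{corollary}
Every generic $\bw\in\cP_{\underline r,m}(X,\underline F)$ lies on at least $|W_{g,\underline r}(X,D,\underline F,\underline\varepsilon,\varphi)|$ real curves of genus $g$ in $|D|$.
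\end{corollary}

{\bf Proof of Theorem \ref{thm}.}
Start with any surface $X_0$ occurring in a deformation of the given tuple. In Section \ref{a1} we include it in a real family $\mathcal X\to S$ over a ball, which contains all small deformations of each of its fibers. The data $D,\underline F,\varphi$ extend to the real fibers by continuity. From now on $X$ denotes a fiber of this family.

Let $B$ be the complex manifold of pairs $(X,\bw)$, where $\bw$ is an ordered $n$-tuple of distinct points of $X$. Give $B$ the real structure that conjugates all the data and then interchanges the two points in each of the last $m$ pairs. The real pairs whose first $r_0$ points lie in $F_0$, next $r_1$ points in $F_1$, and so on, form a connected component $\cP$ of $\R B$.

Consider the space of $n$-pointed stable maps $(\nu:\hat C\to X,\bp)$ of genus $g$ and class $D$ with $\nu(\bp)$ distinct. The evaluation map $\Ev(\nu,\bp)=(X,\nu(\bp))\in B$ is proper \cite{FP}, and the real structure lifts to this space. Let $\cM^\circ$ be the open subset where $\hat C$ is smooth, $\nu$ is a birational immersion, and $\nu(\bp)$ consists of smooth points of the image. Let $\cM$ be its closure, and put $\Delta=\Ev(\cM\setminus\cM^\circ)$. For any map $\nu$ put
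$$\cL_\nu=\omega_{\hat C}\otimes\nu^*\cO_X(-K_X).$$
An {\it immersion} of a nodal curve means a local embedding. We call an element of $\cM$
\begin{itemize}
\item {\it regular} if it has no nontrivial automorphisms, $\nu$ is an immersion, and $H^0(\cL_\nu(-\bp))=0$;
\item {\it cuspidal} if $\hat C$ is smooth, $\nu$ is birational, and $d\nu$ has a single zero $q$, which is simple and is not a marked point.
\end{itemize}
By Lemma \ref{moduli}, $\cM$ is smooth at such elements, and $\Ev$ is a local isomorphism at the regular ones. By Lemma \ref{walls}, no other real elements occur over $\cP$ outside codimension two.

\begin{lemma}\label{parity}
Let $(X,\bw)\in\cP$. Let $\nu:\hat C\to X$ be a real map of class $D$ from a smooth connected curve of genus at most $g$, and let $\bp\subset\hat C$ be a conjugation-invariant set mapped bijectively onto $\bw$. Then $\hat C$ has genus $g$, its real part consists of one oval over each $F_i$, and
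$$H^0(\cL_\nu(-\bp))=H^1(\cL_\nu(-\bp))=0.$$
\end{lemma}

{\bf Proof.}
The real part of $\omega_{\hat C}$ is trivial on each oval, and that of $\cO_X(-K_X)$ is $\Lambda^2T\R X$. Hence the first Stiefel--Whitney class of the real part of $\cL_\nu(-\bp)$, summed over the ovals lying over $F_i$, equals
$$\langle w_1(F_i),\bh_{F_i}(D)\rangle+r_i=\bh_{F_i}(D)^2+r_i=1\in\Z/2 .$$
So over each $F_i$ there is an oval on which every real section has a zero. By Harnack's inequality, the genus is $g$ and there are no other ovals. The bundle has degree $g-1$, so a real section with $g+1$ zeros vanishes identically. Thus $H^0=0$, and $H^1=0$ by Riemann--Roch.
\proofend

In particular, all real elements of $\cM^\circ$ over $\cP$ are regular and have a sign $\mu$.

Let $\nu_0$ be a real cuspidal element. Its critical point is unique, hence real. Near the image of this point choose real coordinates $x,y$ on the fibers of $\mathcal X$ such that $x\circ\nu_0$ has positive second derivative there. The Morse lemma with parameters gives a real local coordinate $u$ on the source curves in which the maps $\nu\in\cM$ close to $\nu_0$ read
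\begin{equation}\label{form}
x=a(\nu)+u^2,\qquad y=y(u,\nu).
\end{equation}
Put $c(\nu)=y_u(0,\nu)$. Such a map is an immersion if $c(\nu)\ne0$, and is cuspidal otherwise.

\begin{lemma}\label{signs}
Let $\nu_0$ be a real element of $\cM$ over $\cP$. If $\nu_0$ is regular, then $\mu$ is constant on the real elements of $\cM^\circ$ close to $\nu_0$. If $\nu_0$ is cuspidal, the same holds for $\mu\cdot\sign c$.
\end{lemma}

{\bf Proof.}
Represent $\varphi$ by a cycle avoiding $\widehat F$ and the images of the nodes of the source $\hat C_0$ of $\nu_0$. Remove from $\hat C_0$ its nodes and real points. The nearby real curves of $\cM^\circ$ are divided by their real parts, which lie over $\widehat F$. So the remaining pieces of $\hat C_0$ come in conjugate pairs $P,\bar P$ and define classes in $H_2(X,\widehat F;\Z/2)$. Away from the removed points, a half of a nearby curve is a perturbation of one piece from each pair. Since $\varphi$ is invariant, $\nu_0(P)\circ\varphi=\nu_0(\bar P)\circ\varphi$. Hence $C_{1/2}\circ\varphi$ is constant.

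It remains to study $s(\nu)$. Join two real elements of $\cM^\circ$ close to $\nu_0$ by a segment in real local coordinates on $\cM$. All but finitely many of its points lie in $\cM^\circ$. Take any point of the segment, and let $\lambda_t$, $t\in(\C,0)$, be the complexified segment centered there.

The double pairs of the maps $\lambda_t$, $t\ne0$, form an analytic curve in the relative symmetric square of the source. Its closure is finite over the $t$-disc. So, as $t\to0$, the double pairs tend to finitely many limit pairs $\zeta$, and the number $k_\zeta$ of those near $\zeta$ is independent of $t$. (If $\lambda_0\in\cM^\circ$, it is the multiplicity of $\zeta$.) For real $\zeta$ and real $t\ne0$ of either sign, the number of real double pairs near $\zeta$ is congruent to $k_\zeta$ modulo $2$.

If the two points of $\zeta$ are distinct, all these real pairs are of the same kind as $\zeta$, solitary or not, and lie over the same component of $\R X$. Their contribution to $s$ is therefore constant modulo $2$. The two points of $\zeta$ cannot coincide at a point where $\lambda_0$ is an immersion, because the map of total spaces is an embedding near such a point. This proves the first assertion.

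In the cuspidal case we must add the pairs tending to the critical point of $\lambda_0$. By Lemma \ref{parity}, this point lies over some $F_i$. Using (\ref{form}), write
$$y(u,\lambda_t)-y(-u,\lambda_t)=2u\,h(u^2,t),\qquad\text{so that}\quad h(0,t)=c(\lambda_t).$$
Here $h(\cdot,0)\not\equiv0$, since $\lambda_0$ is birational. The pairs in question are $\{\pm\sqrt v\}$, where $v$ runs over the small roots of $h(\cdot,t)$, with their multiplicities. Positive roots give non-solitary pairs and negative roots give solitary ones. For a small fixed $\eta>0$, the signs of $h(\pm\eta,t)$ do not depend on small $t$. Hence the number of roots in either of the intervals $(-\eta,0)$, $(0,\eta)$ changes parity exactly when $c(\lambda_t)$ changes sign.
\proofend

\begin{lemma}\label{jac}
Near a real cuspidal element over $\cP$, the Jacobian of $\Ev$ equals $c$ times a nowhere vanishing function.
\end{lemma}

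{\bf Proof.}
Let $\cN_\nu=\nu^*TX/T\hat C$ be the normal sheaf. By Lemma \ref{moduli}, the Jacobian is, up to a unit, the determinant of the composition
$$H^0(\cN_\nu)\xrightarrow{\ \wedge\, d\nu\ }H^0(\cL_\nu)\longrightarrow\bigoplus_i\cL_\nu|_{p_i}.$$
By Lemma \ref{parity}, the second arrow is an isomorphism at the given element, and hence nearby.

Let $q$ be the point $u=0$. Outside $q$, the map $\wedge\,d\nu:\cN_\nu\to\cL_\nu$ is an isomorphism. Near $q$, a section of $\cN_\nu$ is a pair of functions $(\alpha,\beta)$ modulo multiples of $(2u,y_u)$, and it is sent to $\alpha y_u-2u\beta$. Let $\cN'\subset\cN_\nu$ be the subsheaf defined by $\alpha(0)=0$. A local section of $\cN'$ has a unique representative $(0,\beta)$, whose image is $-2u\beta$. We obtain a commutative diagram with exact rows
$$
\begin{CD}
0@>>>\cN'@>>>\cN_\nu@>{\alpha(0)}>>\C@>>>0\\
@.@VV{\simeq}V@VV{\wedge\,d\nu}V@VV{c(\nu)}V@.\\
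0@>>>\cL_\nu(-q)@>>>\cL_\nu@>>>\C@>>>0
\end{CD}
$$
depending holomorphically on $\nu$. Since $H^1(\cL_\nu(-q))=0$ by Lemma \ref{moduli}, the rows stay exact on global sections. So the determinant of the first arrow is $c$ times a unit.
\proofend

We can now finish the proof. For $b\in\cP\setminus\Delta$, let $W(b)$ be the sum of $\mu$ over the real elements of $\Ev^{-1}(b)$. If the surface is del Pezzo and $\bw$ is generic, then $b=(X,\bw)\notin\Delta$ and $W(b)$ is the number in the theorem, by Lemma \ref{walls}(1).

Let $\Theta\subset\Delta$ be the set of codimension two given by Lemma \ref{walls}(2), and let $b_0\in\cP\setminus\Theta$. There are finitely many real elements $\nu_0$ over $b_0$. By properness, for $b\in\cP\setminus\Delta$ close to $b_0$, every real element over $b$ is close to one of them.
\begin{itemize}
\item If $\nu_0$ is regular, exactly one real element over $b$ is close to it. Its sign is independent of $b$ by Lemma \ref{signs}.
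\item If $\nu_0$ is cuspidal, then Lemmas \ref{signs} and \ref{jac} show that, for suitable local orientations, $\mu$ is the sign of the Jacobian of $\Ev:\R\cM\to\cP$. The elements close to $\nu_0$ thus contribute the local degree of this map at $\nu_0$, which is independent of $b$.
\end{itemize}
So $W$ is constant on the complement of $\Delta$ in a neighborhood of $b_0$. Since $\cP\setminus\Delta$ is dense in $\cP$, and any two of its points are joined by a path avoiding $\Theta$, the function $W$ is constant. This proves (1).

For (2), let $X_t$ be a family from the chain. Taking $X_t$ as the central fiber, we get a ball $S_t$ and a constant $W_t$. This constant is the invariant of every real del Pezzo fiber over $S_t$, and such fibers are dense in $\R S_t$ by Lemma \ref{surfaces}. For $t'$ close or equal to $t$, the surface $X_{t'}$ and all its small real deformations occur over $\R S_t$. Hence $W_t$ is independent of the choice of $S_t$ and is locally constant in $t$.
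\proofend

\appendix
\section{Appendix: Surfaces and curves in codimension one}\label{app}

The spaces below are open pieces, in the classical topology, of algebraic ones. A set has {\it codimension $\ge k$} if it lies in a countable union of locally closed analytic subsets of codimension $\ge k$. A {\it general} point is a point outside a set of codimension $\ge1$.

\subsection{Deformations of the surface}\label{a1}

A surface $X$ obtained by deformation from a del Pezzo surface is rational \cite[Chapter VI]{BHPV} and has $K_X^2\ge1$. By Riemann--Roch, $h^0(-K_X)\ge2$. Hence $H^2(TX)^*=H^0(\Omega^1_X(K_X))\subset H^0(\Omega^1_X)=0$.

Embed the real surface $X_0$ in a projective space by a real very ample bundle with $H^1(\cO(1))=0$. The Euler and normal sequences show that the normal bundle $N$ has $H^1(N)=0$, and that $H^0(N)\to H^1(TX_0)$ is onto. So the Hilbert scheme is smooth at $X_0$. Let $S$ be a small conjugation-invariant ball in it, and $\mathcal X\to S$ the universal family. Its Kodaira--Spencer maps are surjective. Every small deformation of a fiber is induced from $\mathcal X$, equivariantly if it is real: the bundle $\cO(1)$ and its sections extend, because $H^1(\cO)=H^2(\cO)=H^1(\cO(1))=0$.

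Call $X$ {\it uninodal} if it contains a smooth rational curve $E$ with $E^2=-2$, and $-K_X$ is positive on all other irreducible curves.

\begin{lemma}\label{surfaces}
Outside codimension two in $S$, the fibers are del Pezzo or uninodal. A general fiber is del Pezzo, and if $K_X^2=1$, its anticanonical curves are smooth or nodal.
\end{lemma}

{\bf Proof.}
Let $\Gamma\subset X$ be an irreducible curve with $K_X\Gamma\ge0$. By the Hodge index theorem $\Gamma^2<0$, so $\Gamma$ does not move. As $-K_X$ moves, $K_X+\Gamma$ is not effective. Riemann--Roch gives $p_a(\Gamma)\le h^0(K_X+\Gamma)=0$. Thus $\Gamma$ is smooth and rational, $\Gamma^2\le-2$, and $h^1(N_\Gamma)=-\Gamma^2-1$. If there is no such curve, $X$ is del Pezzo by Nakai's criterion.

Now let $\Gamma=\bigcup\Gamma_i$ be one such curve, or the union of two $(-2)$-curves. In the latter case $\Gamma_1\Gamma_2\le1$, since $K_X^\perp$ is negative definite. The classes of the $\Gamma_i$ are independent, so the residue sequence gives $H^0(\Omega^1_X(\log\Gamma))=0$. As $-K_X$ is effective, Serre duality yields $H^2(TX(-\log\Gamma))=0$. Hence $H^1(TX)\to\bigoplus H^1(N_{\Gamma_i})$ is onto. Directions along which all the $\Gamma_i$ deform lie in its kernel, so these curves survive only in codimension $\ge\sum(-\Gamma_i^2-1)$. This number is at least $2$ unless $\Gamma$ is a single $(-2)$-curve, when it is $1$.

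Finally, a del Pezzo surface of degree $1$ has an equation $y^2=x^3+f_4x+f_6$ in $\mathbb P(1,1,2,3)$. Its anticanonical curves are smooth or nodal unless the binary forms $f_4,f_6$ have a common root, and a small perturbation removes common roots.
\proofend

\subsection{Curves on a fixed surface}

\begin{lemma}\label{families}
Let $V$ be an irreducible family of distinct irreducible curves of geometric genus $\gamma$ on a fiber $X$. Let $C$ be a general member, $\nu:\hat C\to X$ its normalization, and $R$ the zero divisor of $d\nu$. Suppose that $e=-CK_X\ge1$.
\begin{enumerate}
\item[(i)] If $e=1$, then either $C$ is smooth and rational, or $K_X^2=1$ and $C\in|-K_X|$.
\item[(ii)] $\dim V\le e+\gamma-1$. If $\gamma\ge1$, then $\dim V\le e+\gamma-1-\min(\deg R,2)$.
\item[(iii)] If $e\ge2$ and $\dim V=e+\gamma-1$, then $\nu$ is an immersion, transversal to any reduced curve given in advance.
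\end{enumerate}
\end{lemma}

{\bf Proof.}
The Hodge index theorem gives $C^2K_X^2\le e^2$, so $p_a(C)\le1+e(e-1)/2$. For $e=1$, equality forces $K_X^2=1$ and $C\sim-K_X$. This proves (i).

Near a general point, $V$ is smooth and has a simultaneous normalization $\nu_t$. A tangent vector gives the section $\dot\nu\wedge d\nu$ of $\cL_\nu(-R)$. If this section is zero, then differentiating the equations $f_t\circ\nu_t=0$ of the curves gives $\dot f|_C=0$, so the vector is zero. Thus $\dim V\le h^0(\cL_\nu(-R))$. Since $\deg\cL_\nu=2\gamma-2+e$, we have
\begin{equation}\label{rr}
h^0(\cL_\nu(-R'))=e+\gamma-1-\deg R'\qquad\text{whenever }\deg R'\le e-1 .
\end{equation}
For (ii), take $R'=0$, and then $0\le R'\le R$ of degree $\min(\deg R,2)$. The latter is allowed if $e\ge3$. It is also allowed if $e\le2$ and $\gamma\ge1$, because then $\deg R\le p_a(C)-\gamma\le e-1$.

In case (iii), the tangent vectors of $V$ give all sections of $\cL_\nu$, which has no base points by (\ref{rr}). So $R=0$, and the map from the total space of the family $\nu_t$ to $X$ is a submersion. Sard's theorem gives the transversality.
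\proofend

\subsection{Spaces of stable maps}

We use the following standard fact (see \cite[Section 3.4]{Se} and \cite{GHS}). Let $\nu$ be a nonconstant map of a smooth curve, or an immersion of a nodal curve, to a fiber $X$. Its normal sheaf $\cN_\nu$ is $\nu^*TX/T\hat C$ in the first case, and is $\cL_\nu$ for any immersion. If $H^1(\cN_\nu)=0$, then the deformation space of $\nu$, with varying source and target fiber, is smooth over $S$ with relative tangent space $H^0(\cN_\nu)$.

\begin{lemma}\label{moduli}
At a regular or cuspidal element, $\cM$ is smooth, and the Jacobian of $\Ev$ is, up to a unit, the determinant of $H^0(\cN_\nu)\to\bigoplus_i\cN_\nu|_{p_i}$. At a regular element, $\Ev$ is a local isomorphism. At a cuspidal element, $H^1(\cL_\nu(-q))=0$. Regular elements are dense in $\cM$; in particular, $\cM$ has pure dimension $\dim B$, and $\Delta$ has codimension $\ge1$.
\end{lemma}

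{\bf Proof.}
We have $\chi(\cL_\nu(-\bp))=0$. So, for a regular element, $H^1(\cL_\nu)=0$ and $H^0(\cL_\nu)\to\bigoplus\cL_\nu|_{p_i}$ is an isomorphism. The image of a cuspidal element has $p_a\ge g+1\ge2$, so $d\ge2$ by Lemma \ref{families}(i). Hence $\cN_\nu/\text{torsion}=\cL_\nu(-q)$ has degree greater than $2g-2$, and $H^1(\cN_\nu)=H^1(\cL_\nu(-q))=0$.

In both cases the whole space of stable maps is smooth over $S$ at the given element, and so coincides with $\cM$ near it. The map $\Ev$ commutes with the projections to $S$, and moving $p_i$ moves $\nu(p_i)$ with nonzero velocity along the curve. This gives the formula for the Jacobian. Finally, $h^0(\cL_\nu)=n$ on $\cM^\circ$, so an element of $\cM^\circ$ with general $\bp$ is regular.
\proofend

\subsection{Degenerations}

\begin{lemma}\label{walls}
(1) If $X$ is del Pezzo and $\bw\in X^n$ lies outside a proper Zariski closed subset, then every stable map of genus $g$ and class $D$ with $\nu(\bp)=\bw$ belongs to $\cM^\circ$.

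(2) There is a set $\Theta\subset\Delta$ of codimension $\ge2$ in $B$ such that every real element of $\cM$ over $\cP\setminus\Theta$ is regular or cuspidal, and is isolated in its fiber of $\Ev$.
\end{lemma}

{\bf Proof.}
We begin with (2). Real elements of $\cM^\circ$ over $\cP$ are regular, hence isolated in their fibers. By Lemma \ref{moduli}, the elements not isolated in their fibers form a set of dimension less than $\dim B$. Its image has codimension $\ge2$, and we put the part lying in $\Delta$ into $\Theta$. Also, $\dim(\cM\setminus\cM^\circ)<\dim B$. It is therefore enough to examine a general element $(\nu:\hat C\to X,\bp)$ of a component $Y$ of $\cM\setminus\cM^\circ$ with $\codim\Ev(Y)=1$: the images of all other elements of $\cM\setminus\cM^\circ$ can be put into $\Theta$.

Let $\sigma\le1$ be the codimension of the image of $Y$ in $S$. By Lemma \ref{surfaces}, $X$ is del Pezzo, or $\sigma=1$ and $X$ is uninodal. Let $C_1,\dots,C_k$ be the components of $\nu_*\hat C$ other than $E$. Denote their multiplicities by $m_j$ and their geometric genera by $g_j$, and put $d_j=-C_jK_X\ge1$, $n_j=d_j+g_j-1$. Let $V_j$ be the family swept out by $C_j$ as $\nu$ varies in $Y$ with $X$ fixed. Given the surface and the curves, each point of $\bw=\nu(\bp)$ has at most one degree of freedom. Hence $\codim\Ev(Y)\ge\sigma+n-\sum\dim V_j$. Since $d=\sum m_jd_j$, this reads
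\begin{equation}\label{count}
\codim\Ev(Y)\ \ge\ \sigma+\sum_j(n_j-\dim V_j)+\Big(g-\sum_jg_j\Big)+\sum_j(m_j-1)d_j+(k-1).
\end{equation}
The five terms are nonnegative, the second by Lemma \ref{families}(ii). So at most one of them is nonzero, and it then equals $1$. In that event equality holds in (\ref{count}). Equality implies that $(C_1,\dots,C_k)$ is general in $\prod V_j$, and that the points of $\bw$ are independent general points of the curves carrying them.

Suppose that $\sum g_j=g-1$. Then $C_1\in|D|$ has genus $g-1$ and is smooth at $\bw$. By Lemma \ref{parity} applied to its normalization, our element is not a real element over $\cP$.

So assume that $\sum g_j=g$. Each $C_j$ is then dominated by exactly one component $\hat C_j$ of $\hat C$; when $m_1=2$, this follows from $g_1=g\ge1$. These components carry the whole genus. Hence they are smooth, all other components are smooth and rational, and the dual graph is a tree. A connected contracted subcurve carries at most one marked point, since the points of $\bw$ are distinct. Stability therefore gives:
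\begin{itemize}
\item[$(*)$] a maximal connected contracted subcurve meets the rest of $\hat C$ in at least two points, and in at least three if it carries no marked point.
\end{itemize}

{\it Case 1: $X$ is del Pezzo and $k=m_1=1$.} By $(*)$, $\hat C$ is the normalization of $C_1$. By Lemma \ref{families}(ii), $\deg R\le1$. If $R=0$, a real element over $\cP$ is regular by Lemma \ref{parity}. If $\deg R=1$, equality holds in (\ref{count}), so $\bp$ is general and the element is cuspidal.

\smallskip
{\it Case 2: $k=1$ and $m_1=2$.} Here $d_1=1$, so $g=1$ and $C_1$ is a smooth elliptic curve by Lemma \ref{families}(i). By $(*)$, $\nu$ is a double cover of $C_1$ by a smooth elliptic curve. It is unramified, and its deck involution moves the marked points. A real element over $\cP$ is again regular by Lemma \ref{parity}.

\smallskip
{\it Case 3: $k=2$.} Here $X$ is general and $\dim V_j=n_j$. Both curves are immersed, by Lemmas \ref{surfaces} and \ref{families}(i,iii). They meet transversally. Indeed, if some $d_j\ge2$, this is Lemma \ref{families}(iii); otherwise a curve of positive genus among them is anticanonical, and $C_1C_2=1$. No point of $\bw$ lies in $C_1\cap C_2$. So, by $(*)$, $\hat C=\hat C_1\cup\hat C_2$ with one node $z$, and $\nu$ is an immersion.

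The curve $C_j$ carries at most $n_j+1$ of the points, since otherwise $\codim\Ev(Y)\ge2$. As $n=n_1+n_2+1$, we may assume that $C_1$ carries $n_1+1$ points and $C_2$ carries $n_2$. Put $\nu_j=\nu|_{\hat C_j}$. Then $\cL_\nu|_{\hat C_j}=\cL_{\nu_j}(z)$ has $h^0=n_j+1$. The marked points being general, a section of $\cL_\nu(-\bp)$ vanishes on $\hat C_1$, hence at $z$, and hence on $\hat C_2$, because $h^0(\cL_{\nu_2})=n_2$. The element is regular.

\smallskip
{\it Case 4: $X$ is uninodal.} Here $k=m_1=1$ and $\dim V_1=n_1=n$. No point of $\bw$ lies on $E$, since otherwise $\codim\Ev(Y)\ge2$. By Lemma \ref{families}, $\nu_1=\nu|_{\hat C_1}$ is an immersion transversal to $E$; if $d=1$, then $C_1$ is anticanonical and misses $E$. The rest of $\hat C$ consists of disjoint rational trees $T$, each attached to $\hat C_1$ at one point $z$. By $(*)$, $\nu_*T=\ell E$ with $\ell\ge1$, so $T$ has no marked points. We claim that $\ell=1$.

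Let $A\subset X$ be the image of a small disc around $z$ in $\hat C_1$. It is embedded and meets $E$ once, transversally. Since $\nu$ is a limit of elements of $\cM^\circ$, the union of this disc with $T$ is a limit of immersed holomorphic discs $A'$ in nearby fibers. Identify these fibers smoothly with $X$. A collar of $A'$ is $C^1$-close to a collar of $A$ and contains no double points of $A'$. After a small isotopy we may assume that the collars coincide. Then the cycle $A'-A$ is homologous to $\ell E$.

Fix a nowhere zero normal field along the common boundary. For $U=A,A'$, let $U\cdot U$ be the self-intersection number and $e(U)$ the normal Euler number, both relative to this field. Let $\delta(U)\ge0$ be the number of double pairs. Pushing $U$ off itself gives $U\cdot U=e(U)+2\delta(U)$. Moreover, $e(U)+\chi(U)$ is the first Chern number of $TX|_U$ relative to the tangent and normal fields along the boundary. Hence $e(A')-e(A)=-\ell K_XE=0$. As $\delta(A)=0$, we get
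$$0\le2\delta(A')=A'\cdot A'-A\cdot A=2\ell\,A\cdot E+\ell^2E^2=2(\ell-\ell^2).$$
So $\ell=1$.

By $(*)$, each $T$ is now a single component mapped isomorphically onto $E$, and $\nu$ is an immersion without automorphisms. The bundle $\cL_\nu|_T=\omega_T(z)$ has degree $-1$. A section of $\cL_\nu(-\bp)$ thus vanishes on every $T$ and restricts to a section of $\cL_{\nu_1}(-\bp)$. This section is zero, since $h^0(\cL_{\nu_1})=n$ and $\bp$ is general. The element is regular, and (2) is proved.

\smallskip
For (1), replace $S$ by the single point $X$, and let $Y$ be a component of the complement of $\cM^\circ$ in the whole space of stable maps to $X$. If $\Ev(Y)$ were dense, both sides of (\ref{count}) would vanish. As in Case 1, a general element of $Y$ would be a birational immersion of a smooth curve with general marked points. It would then lie in $\cM^\circ$, a contradiction.
\proofend

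\end{document}
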